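\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\title[A short proof of the rank--rel inequality]{A Short Proof of the Rank--Rel Inequality in Strata of Abelian Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang recently showed that an invariant subvariety $\cM$ of a stratum $\cH(k_1,\ldots,k_n)$ has rank at most $\rel(\cM)+1+\sum_i(k_i-1)$. We give a short proof of this inequality, which also replaces each $k_i-1$ by $\lfloor k_i/2\rfloor$. The proof starts from the same results of Filip as Yang's. It then needs only one differentiation along a straight line in period coordinates, linear algebra, and Riemann--Roch.
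\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $k_1,\ldots,k_n$ be positive integers with sum $2g-2$, where $g\ge2$. A point of the \emph{stratum} $\cH(k_1,\ldots,k_n)$ is a compact Riemann surface $X$ of genus $g$ together with a holomorphic one form $\omega$ whose zeros $\Sigma=\{z_1,\ldots,z_n\}$ have orders $k_1,\ldots,k_n$. The class of $\omega$ in $H^1(X,\Sigma;\bC)$ serves as a local coordinate on the stratum, called the \emph{period coordinate}. An \emph{invariant subvariety} is the closure $\cM$ of a $\mathrm{GL}^+(2,\mathbb R)$ orbit. By \cite{EM18,EMM15}, each local branch of $\cM$ is, in period coordinates, an open subset of a linear subspace $T\subset H^1(X,\Sigma;\bC)$ defined over $\mathbb R$.

Write $p\colon H^1(X,\Sigma;\bC)\to H^1(X;\bC)$ for the restriction to absolute cycles. The dimension of $T$ is divided between the two invariants
\[
\rk(\cM)=\tfrac12\dim_\bC p(T),\qquad \rel(\cM)=\dim_\bC(T\cap\ker p).
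\]
We prove the following relation between them.

\begin{theorem}\label{thm:main}
Every invariant subvariety $\cM$ of $\cH(k_1,\ldots,k_n)$ satisfies
\[
\rk(\cM)\le\rel(\cM)+1+\sum_{i=1}^n\lfloor k_i/2\rfloor.
\]
Equivalently, if exactly $2m$ of the $k_i$ are odd, then $\rk(\cM)\le\rel(\cM)+g-m$.
\end{theorem}

Since $\lfloor k/2\rfloor\le k-1$ for all $k\ge1$, this contains the main theorem of Yang \cite[Theorem~1.1]{Yang}.

\begin{corollary}[Yang]\label{cor:Yang}
Every invariant subvariety $\cM$ of $\cH(k_1,\ldots,k_n)$ satisfies
\[
\rk(\cM)\le\rel(\cM)+1+\sum_{i=1}^n(k_i-1).
\]
\end{corollary}

The two bounds agree when all $k_i\le2$, and otherwise the first is strictly smaller. For instance, in $\cH(3^{2b})$ the genus is $3b+1$, so Corollary~\ref{cor:Yang} says nothing, while Theorem~\ref{thm:main} gives $\rk(\cM)\le\rel(\cM)+2b+1$. This value is attained; see Remark~\ref{rem:sharp}.

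Yang deduces from Corollary~\ref{cor:Yang} that, when all zeros are simple, the invariant subvarieties of rel zero are Teichm\"uller curves and, using \cite{EFW18}, that only finitely many of these are nonarithmetic. The same paper proves an upper bound for $\rk(\cM)+\rel(\cM)$, which we do not discuss.

Both proofs of Corollary~\ref{cor:Yang} in \cite{Yang} study the fibers of the forgetful map $\cM\to\cM_g$. They identify the kernel of its derivative by deformation theory, pass to a generic point to apply the constant rank theorem, and follow the zeros of $\omega$ as they move on a fixed Riemann surface. They conclude with the dimension theorem, applied either to a system of quadrics or to a holomorphic map built from Abelian integrals. None of these steps is needed here. We keep the zeros fixed and let the complex structure move, and then it is enough to differentiate the identity $\alpha_t\wedge\omega_t=0$ satisfied by two holomorphic forms. This also explains the better constant. To keep $X$ fixed, a deformation direction must vanish to order $k_i-1$ at $z_i$, whereas our computation requires only order $\lfloor k_i/2\rfloor$.

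Three ideas are taken from \cite{Yang}: to use Filip's splitting theorem \cite{FilipMHS}, to obtain rel deformations from the residues of $\alpha^2/\omega$, and to finish with a Riemann--Roch count in which a term $h^0$ cancels. In particular, Proposition~\ref{prop:res} extends \cite[Proposition~2.4]{Yang} to a larger space of forms and to nongeneric points. The path $\omega+t\theta$ used in its proof appears in Kahn and Wright \cite[Lemma~2.2]{KW22}, and in Yang's proof of the upper bound. Our computation along this path is a variational formula of Ahlfors--Rauch type; see \cite{KK09} for such formulas on strata. Halving the divisor of $\omega$ and taking residues of squares is reminiscent of Mumford's work on theta characteristics \cite{Mum71}. No result of \cite{Yang} is used below.

\section{Proof of Theorem~\ref{thm:main}}
Choose $x=(X,\omega)\in\cM$ away from the self-intersections of $\cM$, and work in an orbifold chart around $x$. Let $T$ be as above, and put $W=T\cap\ker p$, $r=\rk(\cM)$ and $s=\rel(\cM)$. For a smooth closed one form $\eta$ on $X$, we denote by $[\eta]\in H^1(X,\Sigma;\bC)$ the class $\gamma\mapsto\int_\gamma\eta$. If $f$ is a smooth function, then $[df]$ depends only on the restriction of $f$ to $\Sigma$, and this identifies $\ker p$ with the space $\bC^\Sigma$ of functions on $\Sigma$ modulo constants.

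The one deep input is the following, which is also the starting point of \cite{Yang}.

\begin{theorem}[Filip]\label{thm:Filip}
The following hold at every point $(X,\omega)$ of $\cM$.
\begin{enumerate}
\item[(a)] The $(1,0)$ and $(0,1)$ parts of a class in $p(T)$ lie in $p(T)$.
\item[(b)] If $\alpha$ is a holomorphic one form on $X$ and $p[\alpha]\in p(T)$, then $[\alpha]\in T$.
\end{enumerate}
\end{theorem}

Part (a) is proved in \cite{FilipKZ}; see also \cite[Section~4.1]{FilipMHS}. Part (b) is \cite[Theorem~4.2]{FilipMHS} in concrete terms. That theorem says that the inverse $\sigma$ of the isomorphism $T/W\to p(T)$ splits the extension of mixed Hodge structures
\[
0\longrightarrow\ker p/W\longrightarrow p^{-1}(p(T))/W\longrightarrow p(T)\longrightarrow0.
\]
Thus $\sigma$ maps $F^1p(T)$ onto $F^1$ of the middle term. By definition, the latter consists of the classes $[\alpha]+W$ with $\alpha$ as in (b), so these classes lie in $T/W$.

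Set $e_i=\lfloor k_i/2\rfloor$ and $E=\sum_ie_iz_i$, and define
\[
U=\{\alpha\in H^0(X,K_X):[\alpha]\in T\},\qquad V=U\cap H^0(X,K_X(-E)).
\]
By (b), $U$ is isomorphic to $p(T)\cap H^{1,0}(X)$. Since $p(T)$ is defined over $\mathbb R$, (a) then gives $\dim U=r$.

Fix at each $z_i$ a local coordinate $z$ in which $\omega=z^{k_i}dz$. A form $\alpha\in V$ has an expansion
\[
\alpha=\bigl(a_iz^{e_i}+O(z^{e_i+1})\bigr)\,dz,
\]
where $a_i=a_i(\alpha)$ is linear in $\alpha$. Define $c_\alpha\in\bC^\Sigma$ by
\begin{equation}\label{eq:c}
c_\alpha(z_i)=\frac{2}{k_i+1}\Res_{z_i}\frac{\alpha^2}{\omega}=
\begin{cases}
a_i^2/(e_i+1)&\text{if $k_i$ is odd,}\\
0&\text{if $k_i$ is even.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:res}
If $\alpha\in V$, then the class of $c_\alpha$ modulo constants belongs to $W$.
\end{proposition}

\begin{proof}
Choose a smooth function $u$ on $X$ that agrees near each $z_i$ with the primitive of $\alpha$ vanishing at $z_i$. Then $\theta=\alpha-du$ is closed, vanishes near $\Sigma$, and has $[\theta]=[\alpha]\in T$. For small real $t$, the closed form
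\[
\omega_t=\omega+t\theta
\]
equals $\omega$ near $\Sigma$ and satisfies $\sqrt{-1}\,\omega_t\wedge\overline{\omega_t}>0$ off $\Sigma$. It is therefore holomorphic for a complex structure $X_t$ on the same smooth surface, which varies smoothly with $t$ and agrees with that of $X$ near $\Sigma$. The pair $(X_t,\omega_t)$ lies in the stratum and has period coordinate $[\omega]+t[\alpha]\in T$, so it lies in $\cM$.

Let $\alpha_t$ be the $(1,0)$ part of the harmonic form on $X_t$ representing the fixed class $p[\alpha]$. Then $\alpha_t$ is holomorphic on $X_t$ and $\alpha_0=\alpha$. The family $\alpha_t$ is smooth jointly in $t$ and the point of the surface, because harmonic representatives vary smoothly with the metric \cite[Section~7.1]{Kod86}. Theorem~\ref{thm:Filip} at $(X_t,\omega_t)$ gives $[\alpha_t]\in T$. Hence $\dot\alpha=\frac{d}{dt}\big|_{t=0}\alpha_t$ is a closed form with $[\dot\alpha]\in T$. Both $\alpha_t$ and $\omega_t$ have type $(1,0)$ on $X_t$, so $\alpha_t\wedge\omega_t=0$. Differentiating at $t=0$, and using $\alpha\wedge\theta=du\wedge\alpha$, we get
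\begin{equation}\label{eq:wedge}
\dot\alpha\wedge\omega+du\wedge\alpha=0.
\end{equation}

Now consider the function $f=u\alpha/\omega$, which is smooth off $\Sigma$. Near $z_i$ it has the expansion
\[
f=\frac{a_i^2}{e_i+1}\,z^{2e_i+1-k_i}+\text{higher powers of $z$},
\]
and the exponent $2e_i+1-k_i$ is $0$ for odd $k_i$ and $1$ for even $k_i$. So $f$ is smooth on all of $X$, and $f|_\Sigma=c_\alpha$. Applying $d$ to $f\omega=u\alpha$ gives $df\wedge\omega=du\wedge\alpha$, which turns \eqref{eq:wedge} into
\[
(\dot\alpha+df)\wedge\omega=0.
\]
The closed form $\eta=\dot\alpha+df$ thus has type $(1,0)$ off $\Sigma$, hence everywhere, and so it is holomorphic on $X$. Since $p[\eta]=p[\dot\alpha]\in p(T)$, Theorem~\ref{thm:Filip}(b) gives $[\eta]\in T$. Therefore $[df]=[\eta]-[\dot\alpha]$ lies in $T\cap\ker p=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each class in $W$ has exactly one representative $c\in\bC^\Sigma$ with $\sum_i(k_i+1)c(z_i)=0$. These representatives form an $s$-dimensional subspace $W'\subset\bC^\Sigma$. By Proposition~\ref{prop:res} and the residue theorem for $\alpha^2/\omega$, we have $c_\alpha\in W'$ for all $\alpha\in V$.

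The evaluations at the points of $\Sigma$ span the dual of $W'$, so there is a set $S\subset\Sigma$ of $s$ points such that no nonzero element of $W'$ vanishes on $S$. Suppose that $\alpha\in V$ satisfies the $s$ linear conditions $a_i(\alpha)=0$ for $z_i\in S$. By \eqref{eq:c}, the function $c_\alpha$ vanishes on $S$ and hence identically, so $a_i(\alpha)=0$ at every zero of odd order. Then $\ord_{z_i}\alpha\ge k_i-e_i$ for all $i$, which means that $\alpha/\omega\in H^0(X,\cO_X(E))$. This proves
\[
\dim V\le s+h^0(X,\cO_X(E)).
\]
On the other hand, $U$ has codimension $g-r$ in $H^0(X,K_X)$, so by Riemann--Roch
\[
\dim V\ge h^0(X,K_X(-E))-(g-r)=h^0(X,\cO_X(E))+r-1-\deg E.
\]
Comparing the two estimates gives $r\le s+1+\deg E$. Finally, $\deg E=\sum_i\lfloor k_i/2\rfloor=g-1-m$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} is sharp in every stratum in which each odd order occurs an even number of times. The examples are hyperelliptic loci, as in \cite[Remark~3.5]{Yang} for orders at most two. Let $X$ be the curve $y^2=\prod_{j=1}^{2g+2}(w-b_j)$, with the $b_j$ distinct, and let $\omega=P(w)\,dw/y$, where the polynomial $P$ of degree $g-1$ is chosen as follows. For each even $k_i$ it has a root of multiplicity $k_i/2$ at one of the $b_j$, and for each of the $m$ pairs of equal odd orders $k$ it has a root of multiplicity $k$ away from the $b_j$, all these roots being distinct. Then $(X,\omega)$ lies in the given stratum.

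A component of the locus of such pairs is an invariant subvariety, for which $T$ is the $(-1)$-eigenspace of the hyperelliptic involution on $H^1(X,\Sigma;\bC)$. The involution acts by $-1$ on $H^1(X;\bC)$, fixes the zeros of even order, and exchanges the others in $m$ pairs. So the rank is $g$ and the rel is $m$, and equality holds.
\end{remark}

\end{document}
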